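\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Exact errors and second-order accuracy in $1/N_C$\\ of resonance currents in hadronic $\tau$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hadronic currents of $\tau$ Monte Carlo generators are built from large-$N_C$ resonance exchange with resummed widths. Their error has been estimated at values ranging from below $10\%$ to $1/3$. We give an exact formula for the error of a Dyson-resummed current, valid for any number of channels, thresholds and resonances. It yields a two-sided bound whose constants do not depend on the widths. It also yields a convergent expansion whose parameter is the non-resonant scattering, and not $\Gamma/M$.

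We then assume the large-$N_C$ counting rules, stated as explicit hypotheses. A current with the correct poles and fitted residues is shown to have a relative error $O(N_C^{-3/2})$ in the amplitude and $O(N_C^{-2}\ln N_C)$ in the spectrum. Both orders are optimal, while rates normalized at $s=0$ can keep an error of order $1/N_C$. The exact formula extends to three-meson currents.
\end{abstract}

\section{Introduction}

Form factors from Resonance Chiral Theory ($R\chi T$) are part of the TAUOLA generator \cite{Tauola}. Roig, Nugent, Przedzinski, Shekhovtsova and Was \cite{Roig} argued that their error is well below $1/N_C=1/3$. They identified the expansion parameter with $\Gamma_\rho/M_\rho\simeq0.2$ and conjectured errors under $10\%$ once the widths are included. They also suggested that $1/N_C^2$ is the better estimate, because quark loops seem to have small coefficients.

Other treatments of this error include one-loop calculations \cite{NLO} and the half-width rule \cite{HWR}, which is a first-order estimate. Pole and Breit--Wigner masses are known to differ at second order \cite{Nieves}. Rigorous bounds exist for a single form factor with a given elastic phase \cite{ACDI}, and for low-energy coefficients at $N_C=\infty$ \cite{AKR}. Recent fits assess their truncation error by varying the order \cite{HNR}. Heuser et al.\ \cite{Heuser} observed that the pole parameters and the correct analytic structure already reproduce the $\rho$ line shape well. To our knowledge, no error bound has been proved for width-resummed currents with coupled channels. Theorems 1 and 2 provide such bounds at finite widths, and Theorem 3 determines their order in $N\equiv N_C$.

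Three ingredients are borrowed. The Lemma below is the unitarity of the spectral transform of the Friedrichs model \cite{Friedrichs,Xiao}, which we prove in the form needed. The commutator estimate in Theorem 2 is a standard device for Hankel operators \cite{Peller}. The heuristic rule that smooth corrections to a resonance cost a further factor $\Gamma/M$, up to logarithms, is familiar from the electroweak pole approximation \cite{Denner}.

We write the decay amplitude as $(G_F/\sqrt2)\,\bar u_\nu\gamma^\mu(1-\gamma_5)u_\tau\,\mathcal H_\mu$, and treat first two and then three mesons.

\section{Currents for two-meson $\tau$ decays}

The spin-one part of the current in channel $i=1,\dots,n$ is $(p_1-p_2)^\mu_\perp F_i(s)$, where $s=(p_1+p_2)^2$ and flavor factors are absorbed in $F_i$. The spectrum is proportional to $w\,F^\dagger\rho_{\rm ph}F$. Here $w=(1-s/m_\tau^2)^2(1+2s/m_\tau^2)\le1$, and $\rho_{\rm ph}$ is diagonal, with entries $\lambda^{3/2}(s,m_1^2,m_2^2)/s^3\le1$ above each threshold. If $T$ is the scattering matrix of these channels and no others are open, unitarity reads
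\begin{equation}
\im F=T^\dagger\rho_{\rm ph}F,\qquad F=SF^*,\qquad S=1+2iT\rho_{\rm ph}.
\label{unit}
\end{equation}

Let $\rho(s)$ be any real symmetric matrix with $0\le\rho\le1$ that vanishes below some $s_0>0$. It may be $\rho_{\rm ph}$ itself, or may include a barrier factor or a cutoff. Define
\[
\|h\|^2=\frac1\pi\int h^\dagger\rho h\,ds,\qquad
\|h\|_2^2=\frac1\pi\int|h|^2ds,\qquad
\C h(z)=\frac1\pi\int\frac{h(s')\,ds'}{s'-z}.
\]
Then $\|h\|\le\|h\|_2$ and $\|\rho h\|_2\le\|h\|$. The ratio $\|F-F_0\|/\|F\|$ is the root-mean-square relative error of a current $F_0$ over the spectral function. For matrices, $|\cdot|$ is the operator norm and $\im A=(A-A^\dagger)/2i$.

On the real axis we take boundary values from above, and $\C_-$ denotes those of $\C$ from below. We use the following facts about the Hardy space $H^2$ of the upper half-plane \cite{Garnett}, for $h,k\in L^2$.
\begin{itemize}
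\item[(i)] $\C h-\C_-h=2ih$, \ $(\C h)^*=\C_-h^*$, \ and $\int k\,\C h=-\int(\C_-k)\,h$.
\item[(ii)] $\C/2i$ is the orthogonal projection on $H^2$. Hence $\|\C h\|_2\le2\|h\|_2$, and $\C$ annihilates $\C_-h$ and the conjugate of any $H^2$ function.
\item[(iii)] The product of two $H^2$ functions has zero integral.
\item[(iv)] For $q\ge2$, the norm of $\C$ on $L^q$ is at most a constant times $q$.
\end{itemize}

Consider $m$ resonances with a Hermitian mass matrix $M^2$ and an $m\times n$ matrix of couplings $g$, which may be complex. The Dyson series gives
\begin{equation}
G=D^{-1},\qquad D(z)=M^2-z-gJ(z)g^\dagger,\qquad
J(z)=\frac z\pi\int\frac{\rho(s')\,ds'}{s'(s'-z)},
\end{equation}
and the model amplitudes $T_0=g^\dagger Gg$ and $S_0=1+2iT_0\rho$.

We assume throughout that $G$ is bounded in the upper half-plane, which excludes stable states. Since $\im G\ge0$ there and $iy\,G(iy)\to-1$ as $y\to\infty$, the Herglotz representation gives
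\begin{equation}
G=\C[\im G]\in H^2,\qquad \frac1\pi\int\im G\,ds=1 .
\label{herglotz}
\end{equation}
On the real axis $\im G=G^\dagger g\rho g^\dagger G=Gg\rho g^\dagger G^\dagger$, and therefore
\begin{equation}
S_0^{-1}=1-2iT_0^\dagger\rho,\qquad S_0^\dagger\rho S_0=\rho,\qquad S_0\,g^\dagger G^\dagger=g^\dagger G .
\label{S0}
\end{equation}
The current with resonance sources $c\in\mathbb C^m$ and a non-resonant source $p(s)$ is the $P$-vector amplitude \cite{Aitchison}
\begin{equation}
W(c,p)=p+g^\dagger G\,\bigl(c+g\,\C[\rho p]\bigr).
\end{equation}
We abbreviate $F_c=W(c,0)=g^\dagger Gc$.

\begin{lemma}
If $\|u\|<\infty$, then $\|W(c,u)\|^2=|c|^2+\|u\|^2$. Every $F$ with $\|F\|<\infty$ equals $W(c,u)$, where
\begin{equation}
c=\frac1\pi\int G^\dagger g\rho F\,ds,\qquad u=F-\C[T_0^\dagger\rho F].
\label{cu}
\end{equation}
\end{lemma}

\begin{proof}
Put $a=g\rho u$, $v=c+\C a$ and $\tilde v(z)=v(z^*)^\dagger$. By (i), $\tilde v=v^\dagger+2ia^\dagger$ on the real axis. Hence
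\[
W^\dagger\rho W-u^\dagger\rho u=2\re(a^\dagger Gv)+v^\dagger(\im G)v=\im(\tilde vGv).
\]
The function $\tilde vGv-c^\dagger Gc=(\tilde v-c^\dagger)Gv+c^\dagger G(v-c)$ has zero integral by (iii). Eq.~(\ref{herglotz}) then gives the first claim.

For the second, let $\phi=G^\dagger g\rho F\in L^1\cap L^2$ and $\Phi=\C\phi$, so that $F=u+g^\dagger\Phi$. Fix $z$ with $\im z>0$ and apply (i) with $k(s)=\rho(s)/(s-z)$. This gives
\[
g\,\C[\rho g^\dagger\Phi](z)=-\frac1\pi\int\frac{g\,[J(s)^\dagger-J(z)]\,g^\dagger}{s-z}\,\phi(s)\,ds .
\]
The numerator equals $D(z)-D(s)^\dagger-(s-z)$, and $D^\dagger\phi=g\rho F$. The right side is thus $-D\Phi+g\,\C[\rho F]+c$. It follows that $D\Phi=c+g\,\C[\rho u]$, which is $F=W(c,u)$.
\end{proof}

Now write the exact form factor as
\begin{equation}
F=L+\C\Delta,\qquad\text{and set}\qquad d=\Delta-T_0^\dagger\rho F .
\label{disp}
\end{equation}
Here $\Delta\in L^2$ is the part of the absorptive part that the model is meant to describe. The remainder $L$, with $\|L\|<\infty$, contains everything else, such as heavier resonances. For an unsubtracted dispersion relation one may take $\Delta=\im F$ and $L=0$, and we call this the \emph{complete case}. The \emph{defect} $d$ measures how far the exact $F$ violates the unitarity relation of the model.

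\begin{theorem}
(a) For any $p$ with $\|p\|<\infty$,
\begin{equation}
E\equiv\min_{c'}\|F-W(c',p)\|=\|L-p+\C d\| ,
\label{exact}
\end{equation}
and the minimum is attained at the $c$ of eq.~(\ref{cu}). For $p=0$ one also has $\|F\|^2-\|F_c\|^2=E^2$.

(b) In the complete case with real $g$ and $M^2$, the best error with real sources, $E_R=\min_{c'\in\mathbb R^m}\|F-F_{c'}\|$, satisfies
\begin{equation}
\|d\|^2\le E_R^2\le\|d\|^2+2\|d\|_2^2 .
\label{two}
\end{equation}
\end{theorem}

\begin{proof}
(a) Eqs.~(\ref{cu}) and (\ref{disp}) give $u=L+\C d$. The Lemma gives
\[
\|F-W(c',p)\|^2=|c-c'|^2+\|u-p\|^2,\qquad \|F\|^2=|c|^2+\|u\|^2 .
\]

(b) For real parameters $G^*=G^\dagger$. Then (i) gives
\[
W(c,u)^*=S_0^{-1}u^*+g^\dagger G^\dagger\bigl(c^*+g\,\C[\rho u^*]\bigr),
\]
and eq.~(\ref{S0}) turns this into $S_0W(c,u)^*=W(c^*,u^*)$. In the complete case $2id=S_0^{-1}F-F^*$, so
\[
W(\im c,\im u)=(F-S_0F^*)/2i=S_0d .
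\]
Taking norms, $|\im c|^2+\|\im u\|^2=\|d\|^2$. Therefore
\[
E_R^2=|\im c|^2+\|u\|^2=\|d\|^2+\|\re u\|^2 .
\]
Since $u=\C d\in H^2$, (iii) gives $\int u^Tu=0$. Hence $\|\re u\|_2^2=\frac12\|u\|_2^2\le2\|d\|_2^2$.
\end{proof}

For one channel, write $F=|F|e^{i\psi}$ and $S_0=e^{2i\delta_0}$, and let $\rho>0$ on the cut. Then $|d|=|F|\,|\sin(\psi-\delta_0)|$, and eq.~(\ref{two}) becomes
\begin{equation}
\bigl\langle\sin^2(\psi-\delta_0)\bigr\rangle\le\frac{E_R^2}{\|F\|^2}\le
\Bigl\langle\Bigl(1+\frac2\rho\Bigr)\sin^2(\psi-\delta_0)\Bigr\rangle ,
\label{one}
\end{equation}
where the averages are taken with weight $\rho|F|^2$. The widths do not appear in the constants, and nothing has been assumed about zeros of $F$ or about elasticity.

When $F=SF^*$, the defect in the complete case is fixed by the non-resonant scattering:
\begin{equation}
d=BF^*,\qquad 1+2iB=S_0^{-1}S .
\label{B}
\end{equation}
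For one elastic channel, $B=e^{i\delta_B}\sin\delta_B$ with $\delta_B=\delta-\delta_0$. Let $\epsilon$ be the smallest number such that $|B(s)v|^2\le\epsilon^2\,v^\dagger\rho(s)v$ for all $s$ and $v$. Define also
\[
Q_t(s)=\frac{B(s)-B(t)}{s-t},\qquad \Lambda=\sup_t\|Q_t\|_2,\qquad \gamma^2=\operatorname{tr}gg^\dagger .
\]
For narrow resonances $\gamma^2$ is of the order of $\sum_jM_j\Gamma_j$. The constant $\Lambda$ measures how fast the background varies.

\begin{theorem}
In the complete case, with $p=0$, eq.~(\ref{B}) and $\epsilon<1/2$,
\begin{equation}
\frac{E}{\|F\|}\le\min\Bigl\{2\epsilon,\ \frac{2\gamma\Lambda}{1-2\epsilon}\Bigr\}.
\label{slope}
\end{equation}
The currents $F^{(0)}=F_c$ and $F^{(k+1)}=W\bigl(c,\C[BF^{(k)*}]\bigr)$ converge to $F$, with $\|F-F^{(k)}\|\le(2\epsilon)^kE$.
\end{theorem}

\begin{proof}
For any $h$ we have $\|\C[Bh^*]\|\le2\|Bh^*\|_2\le2\epsilon\|h\|$. Since $u=\C[BF^*]$, this gives $E\le2\epsilon\|F\|$. With the Lemma it also gives $\|F-F^{(k+1)}\|\le2\epsilon\|F-F^{(k)}\|$.

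For the other bound, assume $\Lambda<\infty$. By eq.~(\ref{herglotz}), $F_c^*=\C_-\nu$ with $\nu=[g^\dagger(\im G)c]^*$. Since $\im G\ge0$,
\[
|\nu|^2\le\operatorname{tr}\bigl(g^\dagger(\im G)g\bigr)\;c^\dagger(\im G)c .
\]
The Cauchy--Schwarz inequality and eq.~(\ref{herglotz}) then give $\frac1\pi\int|\nu|\le\gamma|c|$. Moving $B$ through the Cauchy integral,
\[
BF_c^*=\C_-[B\nu]-f,\qquad f(s)=\frac1\pi\int Q_t(s)\,\nu(t)\,dt .
\]
The first term is annihilated by $\C$. Together with Minkowski's inequality this yields
\begin{equation}
\C[BF_c^*]=-\C f,\qquad \|f\|_2\le\Lambda\gamma|c| .
\label{comm}
\end{equation}
Hence $E\le\|\C[BF_c^*]\|+\|\C[B(F-F_c)^*]\|\le2\Lambda\gamma|c|+2\epsilon E$. Finally, $|c|\le\|F\|$.
\end{proof}

The expansion about the width-resummed current is thus controlled by $2\epsilon$, however broad the resonances are. For a smooth background, the leading error is further suppressed by the square root of the width.

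\section{Currents for three-meson $\tau$ decays}

At fixed $s=q^2$, the current is a vector $\mathcal H(s)$ in the Hilbert space of functions of the polarization and of the three-body phase space. An isobar model selects vectors $e_1(s),\dots,e_n(s)$, for instance the $S$- and $D$-wave $\rho\pi$ amplitudes. Their Gram matrix $\rho_{ij}=\langle e_i,e_j\rangle$ is Hermitian and non-negative, and we scale the $e_i$ so that $\rho\le1$. For $m=1$, $g\rho g^\dagger$ is the running $a_1$ width multiplied by the mass.

Decompose the exact current as $\mathcal H=\sum_ie_iF_i+R$, with $R(s)$ orthogonal to every $e_i(s)$. The proofs of the Lemma and of Theorem 1(a) use only that $\rho$ is Hermitian. Therefore
\begin{equation}
\min_{c'}\frac1\pi\int\Bigl|\mathcal H-\sum_ie_iW(c',p)_i\Bigr|^2ds
=\frac1\pi\int|R|^2ds+\|L-p+\C d\|^2 .
\label{three}
\end{equation}
The error in the Dalitz distribution and the error in the $q^2$ dependence add in quadrature. In particular, the part of an omitted $\sigma\pi$ amplitude that is orthogonal to the $\rho\pi$ waves cannot be compensated by refitting the $a_1$.

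Eq.~(\ref{three}) needs no analyticity assumption, since eq.~(\ref{disp}) can be read as the definition of $L$. However, three-body rescattering contributes to both $R$ and $L$, and we do not prove that these terms are small.

\section{Discussion of the errors: as small as $1/N_C^2$?}

At large $N$ there are infinitely many resonances. We therefore work in a bounded interval $I$ containing $m$ of them, and leave the others in $L$. Below, $K$ denotes positive constants independent of $N$. The counting rules are taken in the following form.
\begin{itemize}
\item[(H1)] The numbers $n$ and $m$, the matrix $\rho$ and a weight $0\le w\le1$ do not depend on $N$, and $\rho$ is supported in $I$.
\item[(H2)] Couplings are $O(N^{-1/2})$ and widths are of order $1/N$. Precisely, $\gamma^2\le K/N$ and $|G(s)|\le K\sum_{j=1}^m(|s-s_j|+1/N)^{-1}$ for real $s$ and some real $s_j$.
\item[(H3)] The background is smooth and $O(1/N)$. Precisely, $d=BF^*$, where $B$ is supported in $I$ and $NB$ is bounded in the H\"older space $C^{1,a}(\mathbb R)$ for some $a>0$.
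\item[(H4)] The heavier states are known at leading order. Precisely, $L$ has bounded Lipschitz norm on $I$, and $\sup_I|L-p|\le K/N$.
\item[(H5)] $\|F\|^2\le KN$ and $\int wF^\dagger\rho F\,ds\ge N/K$.
\end{itemize}
The resonances may overlap. For a current $F$, let $P_F$ be the spectrum $wF^\dagger\rho F$ normalized to unit area.

\begin{theorem}
Under (H1)--(H5), the current $F_0=W(c,p)$, with $c$ as in eq.~(\ref{cu}), satisfies
\begin{equation}
\frac{\|F-F_0\|}{\|F\|}=O\bigl(N^{-3/2}\bigr),\qquad
\int|P_F-P_{F_0}|\,ds=O\Bigl(\frac{\ln N}{N^2}\Bigr).
\label{orders}
\end{equation}
\end{theorem}

\begin{proof}
The hypotheses give $\gamma|c|\le K$ and $\Lambda\le K/N$. They also give $|F_c|\le K|G|$ and $|T_0|\le K|G|/N\le K$. Put $y=\C d$, so that $u=L+y$. By the Lemma,
\[
F=F_c+L+X,\qquad X=y+T_0\,\C[\rho u]\in H^2,\qquad \|X\|_2\le K(1+\|y\|_2).
\]
Correspondingly,
\begin{equation}
y=\C[BF_c^*]+\C[BL^*]+\C[BX^*].
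\label{y}
\end{equation}

\emph{Step 1: $y=O(1/N)$, both in $L^2$ and uniformly.}
For a function $h$ with H\"older seminorm $[h]_a$, splitting the integral at $|s'-s|=1$ shows that
\[
\sup|\C h|\le K\bigl(\sup|h|+[h]_a+\|h\|_2\bigr).
\]
These three quantities are $O(1/N)$ for $h=BL^*$, by (H3) and (H4). They are also $O(1/N)$ for the function $f$ of eq.~(\ref{comm}), because $Q_t(s)=\int_0^1B'(t+\theta(s-t))\,d\theta$. This settles the first two terms of eq.~(\ref{y}).

The third term has $L^2$ norm at most $K\|X\|_2/N$. Hence $\|y\|_2\le K(1+\|y\|_2)/N$, and for large $N$ we obtain $\|y\|_2\le K/N$ and $\|X\|_2\le K$. Since $\C X^*=0$, we also have
\[
\bigl|\C[BX^*](s)\bigr|=\Bigl|\frac1\pi\int Q_s(s')X^*(s')\,ds'\Bigr|\le\Lambda\|X\|_2\le\frac KN .
\]

\emph{Step 2: the amplitude.}
By Step 1 and (H4), $r=L-p+y$ is $O(1/N)$ uniformly on $I$. The error is
\[
e=F-F_0=W(0,r)=r+T_0\,\C[\rho r],
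\]
so $\|e\|=\|r\|\le K/N$. With (H5), this proves the first claim.

\emph{Step 3: the spectrum.}
Since $F_0=F_c+W(0,p)$ and $\|W(0,p)\|=\|p\|\le K$,
\[
\int\bigl|F^\dagger\rho F-F_0^\dagger\rho F_0\bigr|
\le\frac KN+K\int_I|G|\,|r|+\frac KN\int_I|G|^2\,\bigl|\C[\rho r]\bigr| .
\]
By (H2), $\int_I|G|\le K\ln N$, so the middle term is $O(\ln N/N)$. In the last term use H\"older's inequality with exponents $q=\ln N$ and $q'=q/(q-1)$. By (H2), the $L^{q'}$ norm of $|G|^2$ is at most $KN^{1+1/q}\le 3KN$. By (iv), the $L^q$ norm of $\C[\rho r]$ is at most $Kq/N$. The last term is therefore $O(\ln N/N)$ as well.

For non-negative functions $A$ and $A_0$, the $L^1$ distance between their normalized versions is at most $2\int|A-A_0|/\int A$. Together with (H5), this gives the second claim.
\end{proof}

For $m=1$ the source need not even be fitted. Indeed, $W((1+\eta)c,p)$ is proportional to $W(c,p/(1+\eta))$, and $p/(1+\eta)$ still satisfies (H4) if $\eta=O(1/N)$. A leading-order value of $c$ therefore gives the normalized spectrum to the same accuracy.

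Hypothesis (H3) requires the model to have the correct poles. For one resonance and any number of channels, (H2) and (H3) can be derived from the usual large-$N$ picture of the exact amplitude, as follows. Take $\rho=\chi\rho_{\rm ph}$ and $\Delta=\chi\im F$. Here $0\le\chi\le1$ is smooth, equals one around the resonance, and falls to zero before the next one. Eq.~(\ref{unit}) gives $B=(T-T_0)^\dagger\rho S$, which agrees with eq.~(\ref{B}) where $\chi=1$. Assume that:
\begin{itemize}
\item $T$ continues from above to a fixed disc that is centered on the resonance, contains no threshold, and meets the real axis where $\chi=1$. On its boundary $T=O(1/N)$.
\item The only singularity of $T$ in the disc is a simple pole $s_p$, with $-\im s_p$ of order $1/N$. Its residue has rank one, and its range is spanned by a unit vector $v$ with $v^\dagger\rho v\ge1/K$ at the resonance.
\item On $I$, at any fixed distance from the resonance, $NT$ is bounded in $C^{1,1/2}$.
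\end{itemize}
Choose $g^\dagger=\kappa v$ and impose $D(s_p)=0$ on the continued $D$. These are two real linear equations for $M^2$ and $\kappa^2$, and they give $\kappa^2>0$ of order $1/N$. Then $|\im D|\ge1/(KN)$ near the resonance and $|D|\ge|s-M^2|-K/N$ on $I$, which yields (H2). By Rouch\'e's theorem, $s_p$ is the only zero of $D$ in the disc.

The only possible poles of $S_0^{-1}S$ in the disc are thus $s_p$ and $s_p^*$. We continue the following real-axis identities to these points.
\begin{itemize}
\item At $s_p$ the residue contains the factor $S_0^{-1}g^\dagger=g^\dagger G^\dagger D$, which vanishes there.
\item At $s_p^*$ the residue contains the factor $v^\dagger\rho S$. Unitarity gives $T\rho=T^\dagger\rho S$. The left side is regular at $s_p^*$, so this factor vanishes too.
\end{itemize}
Hence $B$ is analytic in the disc and $O(1/N)$ on its boundary, and Cauchy's estimates give (H3) near the resonance. Elsewhere $T$ and $T_0$ are separately $O(1/N)$ in $C^{1,1/2}$, since the $P$-wave phase space and its Cauchy integral belong to that class.

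The orders in eq.~(\ref{orders}) cannot be improved under these hypotheses.

\begin{proposition}
There is a family satisfying (H1)--(H5), with $n=m=w=1$ and $L=p=0$, for which every $c'\ne0$ gives
\[
\frac{\|F-F_{c'}\|}{\|F\|}\ge\frac{1}{KN^{3/2}},\qquad
\int|P_F-P_{F_{c'}}|\,ds\ge\frac{\ln N}{KN^2}
\]
for large $N$. If $c'$ is fixed by $F_{c'}(0)=F(0)$, the relative error of the rate $\|F\|^2$ is of exact order $1/N$.
\end{proposition}

\begin{proof}
Take $\rho\in C^{1,1/2}$ of compact support and positive near $M^2$, and let $g^2=1/N$. Let $\beta\ge0$ be smooth, not identically zero, and supported in an interval above $M^2$ on which $\rho>0$. Put
\[
b=\C\beta,\qquad h=e^{b/N},\qquad F=Gh .
\]
This $F$ is real analytic and obeys elastic unitarity with $\delta_B=\beta/N$, so (H1)--(H5) hold.

The measure $d\mu=g^2\rho|G|^2ds/\pi$ is a probability measure. With $x=s-M^2$ and a small fixed $x_0$, its density is at least $1/(KNx^2)$ for $1/N\le|x|\le x_0$. Below the support of $\beta$, the function $b$ is real and $b'>0$. The values of $h$ at $M^2+x$ and $M^2-x$ therefore differ by at least $x/(KN)$ for $0<x\le x_0$, and the same holds for $|h|^2$. Pairing these two points gives, for every constant $A$,
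\[
\int|h-A|^2d\mu\ge\frac1{KN^3}\int_{1/N}^{x_0}dx,\qquad
\int\bigl||h|^2-A\bigr|\,d\mu\ge\frac1{KN^2}\int_{1/N}^{x_0}\frac{dx}x .
\]
Since $\int|h|^2d\mu\to1$, these are the two lower bounds.

Finally, $\int|x|\,d\mu=O(\ln N/N)$. With normalization at $s=0$, the ratio of the exact and model rates is then
\[
\frac{\int|h|^2d\mu}{h(0)^2}=1+\frac2N\bigl[b(M^2)-b(0)\bigr]+O\Bigl(\frac{\ln N}{N^2}\Bigr),
\]
and $b(M^2)>b(0)$.
\end{proof}

Under (H1)--(H5), the $1/N_C^2$ estimate of Ref.~\cite{Roig} therefore holds for spectra up to a logarithm, and no suppression of quark loops is needed for it. The counting rules do not imply it for absolute rates obtained from $F(0)=1$.

At $N_C=3$ the relevant statements are eqs.~(\ref{one}) and (\ref{slope}), whose constants are explicit. For orientation, freeze the two-pion phase space in eq.~(\ref{one}) at its value $0.81$ on the resonance peak. A root-mean-square phase mismatch of $3^\circ$ then keeps the error below $10\%$, while an error of $1/3$ requires at least $10^\circ$.

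The background-free model of Ref.~\cite{Heuser} gives the $\rho\pi\pi$ pole coupling a modulus $5.95$ and a phase $-5.9^\circ$. The dispersive values quoted there are $6.01(8)$ and $-5.3(1.0)^\circ$. This corresponds to $|B(s_p)|\approx0.015$, compatible with zero. It suggests a small background, but it is a value at one complex point and does not bound $\epsilon$.

\subsection{Remaining sources of error}

Omitting the heavier resonances matters more than the loop corrections. If $p$ is set to zero, Theorem 1(a) and Step 1 above give $E=\|L\|+O(1/N)$. The relative error is then of order $N^{-1/2}$ whenever $\|L\|$ has a non-zero limit.

The currents of Refs.~\cite{Tauola,Roig} contain the real part of the loop function through the exponential of Guerrero and Pich \cite{GP}. On $I$, this factor is $1+O(1/N)$ and has Lipschitz constant $O(1/N)$. For a single resonance $\int|s-M^2|\,d\mu=O(\ln N/N)$. Multiplying $F_c$ by any such factor thus changes the normalized spectrum only by $O(\ln N/N^2)$, although it can change the rate at order $1/N$.

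Eq.~(\ref{one}) involves the phase of the form factor on the whole cut. Where that phase is unknown, one can use $|\sin(\psi-\delta_0)|\le1$. Such a region contributes at most $(3/\pi)\int|F|^2ds$, taken over the region, to the upper bound on $E_R^2$.

We have not evaluated these bounds with data, so the $10\%$ figure for the physical currents is reduced here to a condition on phases and is not itself established. The large-$N_C$ counting rules are assumed and not derived from QCD, and the constants in Theorem 3 are not evaluated. Isospin breaking and radiative corrections are not included.

\end{document}
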